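\documentclass[12pt]{iopart}
\usepackage{iopams}
\eqnobysec
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\G{{\bf g}}
\def\Su{{\bf S}}
\def\p{{\bf P}}
\def\q{{\mathbf\Pi}}
\def\Gl{{\cal G}}
\def\E{{\cal E}}
\def\xiv{\vec{\bxi}}
\def\lie{{\pounds}_{\xiv}\,}
\def\Pf{\noindent{\bf Proof :}\hspace{3mm}}
\def\N{\hfill\raisebox{1mm}{\framebox{\rule{0mm}{1mm}}}}
\newtheorem{defi}{Definition}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]

\begin{document}
\title[Maximal Lie algebras of bi-conformal vector fields]
{Bi-conformal vector fields and their maximal Lie algebras: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Garc\'{\i}a-Parrado and Senovilla on
{\em bi-conformal vector fields}, the solutions of $\lie\p\propto\p$ and
$\lie\q\propto\q$ for complementary orthogonal projectors $\p$, $\q$ of ranks
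$p$, $n-p$. The theorem says that, if neither rank is 1 or 2, the greatest
possible number of independent solutions is $(p+1)(p+2)/2+(n-p+1)(n-p+2)/2$. The
proof rests on three identities for a single projector, written in an adapted
frame up to terms of lower order. They yield a normal system with exactly that
number of unknowns and no constraints. No connection, curvature tensor or general
theorem on overdetermined systems is used. The signature is arbitrary, and the
images of the projectors need not be integrable. The argument also covers any
finite family of symmetric tensors of constant ranks at least three without a
common kernel.
\end{abstract}

\section{Introduction}
A basic question about any kind of symmetry of a metric is how many independent
generators it can have. For Killing and conformal Killing vectors the answer is
classical \cite{EISENHART,YANO}. It is found by recasting the defining equations
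as a {\em normal system}, which expresses all first derivatives of finitely many
unknowns through the unknowns themselves. Garc\'{\i}a-Parrado and Senovilla
\cite{GS} answered the question for bi-conformal vector fields, whose flows
rescale two orthogonal pieces of the metric by independent factors. Their main
result (theorem 6.1 and proposition 6.1 of \cite{GS}) is that, if the ranks $p$
and $n-p$ of the pieces differ from 1 and 2, the Lie algebra of these vector
fields has dimension at most
\be
N=\frac{1}{2}(p+1)(p+2)+\frac{1}{2}(n-p+1)(n-p+2),
\label{N}
\ee
and that this value is attained. The pieces are not assumed to be tangent to
foliations, so the bound cannot be read off from the conformal case by
restricting to leaves.

The proof in \cite{GS} contracts the Lie derivative of the Riemann tensor to reach
a normal system in $n(n-1)/2+3n+2$ unknowns. It then subtracts $p(n-p)+n$
constraints, which are counted separately. Garc\'{\i}a-Parrado \cite{GP0,GP1}
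shortened the calculation by means of a new ``bi-conformal'' connection, but one
must still construct that connection, work out several contractions of its
curvature and count constraints. A third route is offered by the theory of
$G$-structures and of linear systems of finite type \cite{KOBAYASHI,SPENCER}. One
computes the first two prolongations of a direct sum of two linear conformal
algebras, and then applies the general theorem that bounds the number of
solutions by the total dimension of the symbol spaces (see theorem 1 of
\cite{KRUGLIKOV}). We have not seen this written out for bi-conformal vector
fields, but it would be routine for a specialist, and it is the closest relative
of what follows.

In this paper we show that the textbook calculation of the conformal Killing
vectors of {\em flat} space (see e.g.\ section 2.4.1 of \cite{MNEV}) is, suitably
read, already a proof of the theorem. It requires only that the components of the
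tensor be constant and that derivatives commute up to terms of lower order. It
therefore applies to one projector at a time, in a moving frame, on any manifold,
and each projector contributes its own summand to (\ref{N}). That calculation is
classical, and so is the principle, taken from the theory of finite type, that
only the highest derivatives matter. What is gained by combining them in this way
is that the rest of the work in each of the three routes disappears. There is no
connection, no bundle of frames or jets, and no rank to compute, because we only
have to show that a list of $N$ quantities {\em generates} all the others. The
one analytic tool is uniqueness for linear ordinary differential equations. We do
not obtain the tensorial form of the normal system, which \cite{GS,GP0,GP1} use
for the further study of integrability conditions and which the theorem does not
need.

The plan is the following: section \ref{prelim} fixes the notation. Section
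\ref{main} contains the normal system, the bound and its sharpness, and shows that
the ranks 1 and 2 must be excluded. Other uses of the same argument appear in
section \ref{examples}.

\section{Preliminaries}
\label{prelim}
Throughout, $V$ is a connected $n$-dimensional manifold with a metric $\G$ of any
signature, and all objects are smooth. Let $\Su$ be a symmetric square root of
$\G$, that is, a symmetric tensor field whose associated endomorphism squares to
the identity. Then $\p=(\G+\Su)/2$ and $\q=(\G-\Su)/2$ are complementary
orthogonal projectors, which we regard as covariant tensors. Their ranks $p$ and
$n-p$ equal their traces and are therefore constant. As in \cite{GS} we take
$0<p<n$; for the remaining case see example 1.

\begin{defi}[\cite{GS}]
A vector field $\xiv$ is {\em bi-conformal} if
\be
\lie\p=\phi\,\p,\qquad \lie\q=\chi\,\q
\label{def}
\ee
for some functions $\phi$, $\chi$, called its gauges. The Lie algebra of these
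vector fields is denoted by $\Gl(\Su)$.
\end{defi}
By addition and subtraction, (\ref{def}) is equivalent to
$\lie\G=\alpha\G+\beta\Su$, $\lie\Su=\alpha\Su+\beta\G$, with $\phi=\alpha+\beta$
and $\chi=\alpha-\beta$. The gauges are determined by $\xiv$ and depend linearly
on it.

\subsection{Adapted frames}
Indexes take the values $a,b,c=1,\dots,n$; $\alpha,\beta,\gamma=1,\dots,p$; and
$A,B=p+1,\dots,n$. {\em There is no summation convention.}

The images of the two projectors are orthogonal and complementary subbundles, so
$\G$ is nondegenerate on each. Choose an orthonormal basis of each at a given
point, extend it to local sections of the same subbundle, and apply the
Gram--Schmidt process. On a connected neighbourhood $U$ of the point this gives an
{\em adapted frame} $e_1,\dots,e_n$, in which the components
$P_{ab}=\p(e_a,e_b)$ are constant:
\be
(P_{ab})={\rm diag}(\epsilon_1,\dots,\epsilon_p,0,\dots,0),\qquad
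\epsilon_\alpha=\pm1.
\label{frame}
\ee
Likewise $(\Pi_{ab})={\rm diag}(0,\dots,0,\epsilon_{p+1},\dots,\epsilon_n)$ with
$\epsilon_A=\pm1$. We write $\xiv=\sum_b\xi^be_b$, and $e_aF$ for the derivative
of a function $F$ along $e_a$.

\subsection{Terms of lower order}
Consider the linear combinations of the quantities
$$
e_{a_1}\cdots e_{a_j}\xi^b,\qquad 0\leq j\leq k,
$$
whose coefficients are smooth functions on $U$ {\em independent of $\xiv$}. We
identify two of them when they agree for every solution of (\ref{def}) on $U$, and
call the resulting $C^\infty(U)$-module $\E_k$. The notation
$F\equiv G\pmod{\E_k}$ means $F-G\in\E_k$. Two rules will be used.
\begin{itemize}
\item By the Leibniz rule $e_a\E_k\subset\E_{k+1}$. Thus a congruence modulo
$\E_k$ may be differentiated, and the result holds modulo $\E_{k+1}$.
\item If $F\in\E_k$ then $e_ae_bF-e_be_aF=[e_a,e_b]F\in\E_{k+1}$, because
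$[e_a,e_b]$ is a vector field. Thus $k$ derivatives acting on an element of $\E_0$
may be reordered at will modulo $\E_{k-1}$.
\end{itemize}

\section{Normal system and maximal dimension}
\label{main}
\subsection{The calculation for one projector}
Put $u_a=\p(\xiv,e_a)$, so that $u_\alpha=\epsilon_\alpha\xi^\alpha$ and $u_A=0$.
As the $P_{ab}$ are constant,
$(\lie\p)(e_a,e_b)=\p([e_a,\xiv],e_b)+\p(e_a,[e_b,\xiv])$. The first equation of
(\ref{def}) is therefore
\be
\fl e_au_b+e_bu_a+\sum_c\xi^c\left\{\p([e_a,e_c],e_b)+\p(e_a,[e_b,e_c])\right\}
=P_{ab}\,\phi ,
\label{exact}
\ee
where the sum belongs to $\E_0$. To the projector $\p$ we attach the variables
\be
u_\alpha,\qquad \Psi_{\alpha\beta}=e_\alpha u_\beta\quad(\alpha<\beta),\qquad
\phi,\qquad \phi_\alpha=e_\alpha\phi .
\label{variables}
\ee
Their number is $p+p(p-1)/2+1+p=(p+1)(p+2)/2$.

\begin{lem}
If $p\geq3$, then for all $a,b,c$:

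(i) $\phi\in\E_1$, and modulo $\E_0$, $e_au_b$ is a linear combination of $\phi$
and the $\Psi_{\alpha\beta}$;

(ii) modulo $\E_1$, $e_ae_bu_c$ is a linear combination of the $\phi_\alpha$;

(iii) $e_ae_b\phi\in\E_2$.
\label{key}
\end{lem}
\Pf {\it (i)} Equation (\ref{exact}) gives
\be
e_au_b+e_bu_a\equiv P_{ab}\,\phi\pmod{\E_0}.
\label{one}
\ee
Hence $2e_\alpha u_\alpha\equiv\epsilon_\alpha\phi$, and
$e_\beta u_\alpha\equiv-\Psi_{\alpha\beta}$ for $\alpha<\beta$. Since $u_A=0$, we
also have $e_au_A=0$ and $e_Au_\beta\equiv0$. This covers all cases.

{\it (ii)} Differentiate (\ref{one}) to evaluate
$e_a(e_bu_c+e_cu_b)+e_b(e_au_c+e_cu_a)-e_c(e_au_b+e_bu_a)$. After reordering
derivatives, this reads
\be
2e_ae_bu_c\equiv P_{bc}\,e_a\phi+P_{ac}\,e_b\phi-P_{ab}\,e_c\phi\pmod{\E_1}.
\label{two}
\ee
For $a=b=1$ and $c=A$ the left hand side is zero, so $e_A\phi\equiv0$. Only the
$\phi_\alpha$ are thus left on the right hand side of (\ref{two}).

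{\it (iii)} Let $\gamma\leq p$ be any index different from $a$ and $b$; one exists
because $p\geq3$. We compute one third derivative in two ways, from (\ref{one}) on
the left and from (\ref{two}) on the right:
\be
\fl\epsilon_\gamma\,e_ae_b\phi\equiv 2e_ae_b(e_\gamma u_\gamma)
\equiv 2e_\gamma(e_ae_bu_\gamma)\equiv-P_{ab}\,e_\gamma e_\gamma\phi\pmod{\E_2}.
\label{three}
\ee
This proves the claim when $P_{ab}=0$. Otherwise $a=b=\alpha$, and (\ref{three})
says that the quantities $h_\alpha=\epsilon_\alpha e_\alpha e_\alpha\phi$ obey
$h_\alpha\equiv-h_\gamma$ whenever $\alpha\neq\gamma$. With three distinct indexes,
$h_\alpha\equiv-h_\beta\equiv h_\gamma\equiv-h_\alpha$, so $h_\alpha\equiv0$.\N

\subsection{Normal system}
Suppose that $p\geq3$ and $n-p\geq3$, so that the lemma applies to $\q$ as well as
to $\p$. Let $Z_1,\dots,Z_N$ be the variables (\ref{variables}) together with their
analogues for $\q$. Their number is (\ref{N}), and they all lie in $\E_2$.

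\begin{prop}
There are smooth functions $C_{aIJ}$ on $U$ such that every solution of
(\ref{def}) on $U$ satisfies
\be
e_aZ_I=\sum_{J=1}^NC_{aIJ}\,Z_J,\qquad a=1,\dots,n,\quad I=1,\dots,N.
\label{normal}
\ee
\label{normal-system}
\end{prop}
\Pf Let ${\cal Z}$ be the $C^\infty(U)$-module generated by the $Z_I$. Up to sign
every component $\xi^b$ is one of the $Z_I$, so $\E_0\subset{\cal Z}$. Applied to
both projectors, part {\it (i)} of lemma \ref{key} then gives
$\E_1\subset{\cal Z}$, and part {\it (ii)} gives $\E_2\subset{\cal Z}$. Now each
$Z_I$ either lies in $\E_1$ or is a first derivative of a gauge. In both cases
$e_aZ_I\in\E_2\subset{\cal Z}$, in the second by part {\it (iii)}.\N

\medskip
\noindent
{\bf Remark.} No constraint has to be appended to (\ref{normal}), although this
fact is not needed below. Indeed, (\ref{exact}) is empty for $a,b>p$. Its other
components and the definition of $\Psi_{\alpha\beta}$, solved for the
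$e_au_\beta$, can be taken as the rows of (\ref{normal}) for $u_\beta$, and
$e_\alpha\phi=\phi_\alpha$ as further rows. With the same choice for $\q$, every
solution of (\ref{normal}) comes from a unique bi-conformal vector field on $U$.
The curvature and the non-integrability of the two subbundles affect only the
coefficients $C_{aIJ}$, whose values play no role in the bound.

\subsection{Maximal spaces}
The theorem of Garc\'{\i}a-Parrado and Senovilla now follows in the usual way.

\begin{theo}
If $p,n-p\notin\{1,2\}$, a bi-conformal vector field is determined on all of $V$
by the values of $Z_1,\dots,Z_N$ at any one point. In particular $\Gl(\Su)$ is
finite dimensional, and
$$
\dim\Gl(\Su)\leq\frac{1}{2}(p+1)(p+2)+\frac{1}{2}(n-p+1)(n-p+2).
$$
\label{bound}
\end{theo}
\Pf Along any smooth curve in $U$, (\ref{normal}) is a homogeneous linear system of
ordinary differential equations for the $Z_I$. So if they all vanish at one point
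$x\in U$, they vanish throughout $U$, and so does $\xiv$.

Let $\xiv\in\Gl(\Su)$ be such a vector field, and let $K$ be the set of points of
$V$ at which $\xiv$ vanishes together with its first and second derivatives. This
set is closed and contains $U$. It is also open. Indeed, the variables of an
adapted frame around $y\in K$ lie in $\E_2$ and hence vanish at $y$, so $\xiv=0$
near $y$ by the previous paragraph. As $V$ is connected, $K=V$. The linear map
$\xiv\mapsto(Z_1(x),\dots,Z_N(x))$ from $\Gl(\Su)$ to ${\mathbb R}^N$ is therefore
injective.\N

\medskip
For sharpness we use the same spaces as \cite{GS}, the double-twisted products of
two flat metrics. In Cartesian coordinates for the two factors they have
\be
\fl\G=f_1\bfeta^0+f_2\bfeta^1,\qquad
\bfeta^0=\sum_\alpha\epsilon_\alpha(dx^\alpha)^2,\qquad
\bfeta^1=\sum_A\epsilon_A(dx^A)^2,
\label{model}
\ee
with $\p=f_1\bfeta^0$ and $\q=f_2\bfeta^1$. Here $f_1$, $f_2$ are nowhere vanishing
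functions of all $n$ coordinates, and we take for $V$ a connected domain of these
coordinates.

\begin{prop}
If $p,n-p\geq3$, every space (\ref{model}) has $\dim\Gl(\Su)=N$.
\label{sharp}
\end{prop}
\Pf Let $\xiv=\sum_\alpha\xi^\alpha(x^1,\dots,x^p)\,\partial_\alpha$ satisfy
$\lie\bfeta^0=\sigma\bfeta^0$. Then $\lie\bfeta^1=0$, so (\ref{def}) holds with
$\phi=\sigma+\xiv(\log|f_1|)$ and $\chi=\xiv(\log|f_2|)$. Write
$x=(x^1,\dots,x^p)$ and $\langle\ ,\ \rangle$ for $\bfeta^0$, and take
$$
\xiv=v+Bx+\lambda x+2\langle w,x\rangle x-\langle x,x\rangle w,
$$
with $v,w\in{\mathbb R}^p$, $\lambda\in{\mathbb R}$ and $B$ skew-adjoint.
Differentiation gives $\lie\bfeta^0=(2\lambda+4\langle w,x\rangle)\bfeta^0$. These
polynomial vector fields form a space of dimension $(p+1)(p+2)/2$. The second
factor supplies $(n-p+1)(n-p+2)/2$ more, which are independent of the former
because they take values in the complementary subbundle. Thus
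$\dim\Gl(\Su)\geq N$, and theorem \ref{bound} gives equality.\N

\subsection{Infinite dimensional cases}
The hypothesis on the ranks cannot be weakened (compare proposition 6.2 of
\cite{GS}).

\begin{prop}
If $p$ or $n-p$ equals 1 or 2, then $\Gl(\Su)$ is infinite dimensional for every
space (\ref{model}).
\end{prop}
\Pf We may suppose that $p\in\{1,2\}$. By the beginning of the last proof it
suffices to exhibit infinitely many independent conformal Killing vectors of
$\bfeta^0$. For $k=0,1,2,\dots$ take $(x^1)^k\partial_1$ if $p=1$. If $p=2$, take
$(x^1+x^2)^k(\partial_1+\partial_2)$ when $\bfeta^0$ is indefinite, and the vector
field with $\xi^1+{\rm i}\xi^2=(x^1+{\rm i}x^2)^k$ when it is definite.\N

\section{Examples}
\label{examples}
{\bf Example 1.} If one projector vanishes, say $\q=0$ and $\p=\G$, the solutions
of (\ref{def}) are the conformal Killing vectors. The variables (\ref{variables})
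of $\p$ alone then suffice, and for $n\geq3$ the proof of theorem \ref{bound} gives
the classical bound $(n+1)(n+2)/2$ \cite{YANO}. This is $N-1$, so the inequality
of theorem \ref{bound} holds for $p\in\{0,n\}$ too.

\medskip
\noindent
{\bf Example 2.} Lemma \ref{key} uses neither the metric nor the second projector.
The number of tensors is therefore immaterial, and they need be neither orthogonal
nor complementary.

\begin{prop}
Let $\p_1,\dots,\p_m$ be symmetric covariant 2-tensor fields on a connected
manifold, of constant ranks $p_i\geq3$, such that no nonzero tangent vector lies in
the kernels of all of them. The vector fields satisfying $\lie\p_i\propto\p_i$ for
every $i$ form a space of dimension at most $\sum_i(p_i+1)(p_i+2)/2$.
\end{prop}
\Pf Near any point each $\p_i$ takes the form (\ref{frame}) in a frame of its own:
orthonormalize a frame of a complement of its kernel and append a frame of the
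kernel. Define $\E_k$ using the solutions of the present equations. These modules
do not depend on the frame, so lemma \ref{key} holds for every $\p_i$ with the same
$\E_k$. By the hypothesis on the kernels, the 1-forms $\p_i(\,\cdot\,,e_\alpha)$ of
all the tensors together span the cotangent space, so $n$ of them form a coframe
near the point. The corresponding $u_\alpha$ generate $\E_0$ there. Hence their
derivatives of order at most $k$, each taken along its own frame, generate $\E_k$.
The proofs of proposition \ref{normal-system} and theorem \ref{bound} now apply to
the union of the $m$ lists (\ref{variables}).\N

\end{document}
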